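\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

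\title{Missing integers in thin semigroup orbits with reciprocity obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rickards and Stange found a semigroup $\Psi\subseteq\SL(2,\ZZ)$ whose orbits can avoid squares because of quadratic reciprocity. They showed that this and congruences modulo $4$ are its only obstructions. Their semigroup is not thin. We prove that the same classification holds, up to a very sparse set, for a thin finitely generated subsemigroup. In every orbit, the unobstructed integers up to $N$ that fail to appear lie in at most $\exp((\log N)^{1-\eta})$ square classes, and there are at most $N^{1/2-\eta}$ of them. The bound $\exp((\log N)^{1-\eta})$ holds for their number as well in an explicit family of orbits, and in all orbits if Dirichlet $L$-functions have a zero-free strip. We also show that a subgroup of $\SL(2,\ZZ)$ containing a parabolic element never has a reciprocity obstruction.
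\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma\subseteq\SL(2,\ZZ)$ be a semigroup and $v$ a primitive vector, and consider the integers occurring in a given entry of the orbit $\Gamma v$. If the limit set of $\Gamma$ has Hausdorff dimension above $1/2$, a local-global principle would say that only congruences keep large integers out. Following the discovery of reciprocity obstructions in Apollonian packings \cite{HKRS}, Rickards and Stange \cite{RS} showed that this fails: an orbit may miss every square although no congruence forbids squares. Related examples appear in \cite{KZ}.

It is then natural to ask what else is missing. The results of \cite{RS} are of two kinds.
\begin{enumerate}
\item \textbf{A large semigroup.} For the semigroup $\Psi$ preserving the Kronecker symbol, nothing else is missing, apart from finitely many integers in each orbit. This semigroup has dimension $1$ and is not finitely generated.
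\item \textbf{Thin semigroups.} Finitely generated subsemigroups of $\Psi$ have dimension less than $1$ and inherit the obstruction. That nothing else is missing is conjectured for one of them, on numerical evidence.
\end{enumerate}

For thin orbits of large dimension, the circle method shows that at most $O(N^{1-\eta})$ admissible integers up to $N$ are missing, for a small $\eta>0$. This is due to Bourgain and Kontorovich \cite{BK10} for groups without parabolics, and to Zhang \cite{Zh16} for groups with them. For continued fraction semigroups see \cite{BK14,MOW}. Such bounds far exceed the number of squares, so they do not distinguish the reciprocity obstruction from other possible failures. More recently, Shkredov \cite{Shk} and Zhang \cite{Zh26} have put forward a proof of Zaremba's conjecture. Their statements bound the partial quotients but do not prescribe the Kronecker symbol, and we do not use them.

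In this paper we extend the classification in (1) to thin finitely generated semigroups, with an exceptional set that is smaller by a power than the set of squares and lies in $N^{o(1)}$ square classes. We do not prove that the exceptional set is finite. Our semigroups also need many generators, so the conjecture in (2) remains open.

As in \cite{Zh16} and \cite[Section 4]{RS}, we fill the orbit with arithmetic progressions coming from a parabolic element. Ours have moduli $4dc$, where $d$ runs over the divisors of one moderately sized integer $M$. Once $n$ is fixed modulo $M$, we show that they cover all but a tiny proportion of the residues modulo $c$. Gallagher's larger sieve \cite{Ga} then applies. The main input is that the continued fractions of $da/c$ and $d'a/c$ cannot jointly detect $c$ modulo $dd'$. To prove this we combine Selberg's spectral gap with the fact, going back to Raney \cite{Ra}, that multiplication by an integer acts on continued fractions through finitely many states. We also use the affine sieve of \cite{BGS}, and Linnik's application of the large sieve to least non-residues.

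\section{Statements of results}

Write $L=\sm1101$ and $R=\sm1011$. A superscript $\ge0$ restricts a set of matrices to those with nonnegative entries, and $\kron{x}{y}$ is the Kronecker symbol. By \cite[Proposition 2.2]{RS},
\[
\Psi=\left\{\sm abcd\in\Gamma_1(4)^{\ge0}:\kron ab=1\right\}.
\]
Let $\Gamma_B$ be the monoid generated by the elements of $\Psi$ with entries at most $B$. It is finitely generated, and its limit set has Hausdorff dimension less than $1$ \cite[Proposition 7.6]{RS}. The top and bottom entries of the vectors in an orbit are its \emph{numerators} and \emph{denominators}.

\begin{definition}
Let $x,y\ge0$ be coprime. Call $\col xy$ \emph{obstructed} in the following cases:
\begin{itemize}
\item $\kron xy=-1$, and either $y$ is odd or $(x,y)\equiv(1,0)\pmod4$;
\item $\kron xy=-\kron{-1}y$ and $(x,y)\equiv(3,0)\pmod 4$.
\end{itemize}
A positive integer $n$ is an \emph{allowed} numerator if $n\equiv x\pmod{\gcd(y,4)}$, and an \emph{allowed} denominator if $n\equiv y\pmod4$, with the proviso that squares are not allowed when $\col xy$ is obstructed.
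\end{definition}

Theorems 2.5 and 2.6 of \cite{RS} say that the positive numerators and denominators of $\Psi\col xy$ are allowed, and that all large allowed integers occur. Our main result is a version of this for thin semigroups.

\begin{theorem}[Proof in Section~\ref{sec:proof}]\label{thm:main}
There are absolute constants $B$ and $\eta>0$ with the following property. Let $\Gamma$ be a semigroup with $\Gamma_B\subseteq\Gamma\subseteq\Psi$, and let $x,y\ge0$ be coprime. Let $\cE(N)$ be the set of allowed numerators (respectively, denominators) up to $N$ that do not occur in $\Gamma\col xy$. Put $H(N)=\exp((\log N)^{1-\eta})$. Then for all large $N$:
\begin{enumerate}
\item[(a)] the elements of $\cE(N)$ have at most $H(N)$ distinct squarefree parts, and at most $H(N)$ of them are squares;
\item[(b)] $|\cE(N)|\le N^{1/2-\eta}$;
\item[(c)] $|\cE(N)|\le H(N)$ if $\kron xy=1$ and either $y\equiv1\pmod4$ or $(x,y)\equiv(1,0)\pmod4$;
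\item[(d)] $|\cE(N)|\le H(N)$ for all $x,y$, provided there is $\delta>0$ such that no $L$-function of a real Dirichlet character vanishes in $\Re s>1-\delta$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) are unconditional. The hypothesis in (d) serves only to provide a small quadratic non-residue for every non-square. For the example treated in \cite[Theorem 2.8]{RS}, parts (a) and (b) give the following.

\begin{corollary}
The number of positive integers up to $N$ that are not numerators of the thin orbit $\Gamma_B\col23$ is $\sqrt N+O(N^{1/2-\eta})$. Only $O(H(N))$ of them are squarefree.
\end{corollary}

For smaller semigroups we can still decide whether squares occur. Let $\Psi_1$ be the monoid generated by $L$ and $R^4$. The next statement was checked numerically in \cite[Section 8.2]{RS}.

\begin{proposition}[Proof in Section~\ref{sec:groups}]\label{prop:psi1}
If some square is an allowed numerator (respectively, denominator) for $\col xy$, then infinitely many squares occur as such in $\Psi_1\col xy$.
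\end{proposition}

Question 10.1 of \cite{RS} asks whether a sub\emph{group} can have a reciprocity obstruction. In the presence of a parabolic element it cannot.

\begin{theorem}[Proof in Section~\ref{sec:groups}]\label{thm:groups}
Let $G\subseteq\SL(2,\ZZ)$ be a subgroup containing a parabolic element, and let $\ell$ and $v$ be primitive row and column vectors. If $\ell Gv$ contains a square residue modulo every integer, then it contains a perfect square.
\end{theorem}

Section~\ref{sec:tame} describes the progressions, and Section~\ref{sec:many} shows that there are many of them. Section~\ref{sec:twist} contains the main estimate, which is turned into a covering statement in Section~\ref{sec:cover}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:groups} treats $\Psi_1$ and subgroups.

Throughout, an integer is \emph{$z$-rough} if it has no odd prime factor up to $z$, and a bar over an integer denotes a modular inverse. We often use the large sieve inequality \cite[Theorem 7.13]{IK}: summing over the primitive characters $\psi$ of conductor at most $Q$,
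\begin{equation}\label{eq:LS}
\sum_\psi\Big|\sum_{n\le X}b_n\psi(n)\Big|^2\le(Q^2+X)\sum_{n\le X}|b_n|^2 .
\end{equation}

\section{Tame words and arithmetic progressions}\label{sec:tame}

The monoid $\SL(2,\ZZ)^{\ge0}$ is free on $L$ and $R$. We identify a matrix $\gamma$ with its word, and write $|\gamma|$ for the number of letters. Every primitive vector $u$ with positive entries is $w(u)\col11$ for a unique word $w(u)$.

For $\gamma=\sm abcd\in\Gamma_1(4)^{\ge0}$ put $\kappa(\gamma)=\kron ab$. By \cite[Lemmas 3.1 and 3.4]{RS}, we have $\kappa(\gamma)=\kron cd=\kron ac=\kron bd$, and
\begin{equation}\label{eq:kron}
\kron{av_1+bv_2}{cv_1+dv_2}=\kappa(\gamma)\kron{v_1}{v_2}\qquad(v_1,v_2\ge0\text{ coprime},\ v_2\text{ odd}).
\end{equation}
In particular $\kappa$ is multiplicative, with kernel $\Psi$.

Let $\Delta=\Psi\cap\Gamma(4)$, and let $\Delta_B\subseteq\Gamma_B$ be generated by the elements of $\Delta$ with entries at most $B$. By the formulas for $\kappa$ and quadratic reciprocity, $\Delta_B$ is stable under transposition and under the \emph{mirror} map $\sm abcd\mapsto\sm dcba$. The mirror map corresponds to swapping the two coordinates.

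The matrix $V=\sm{17}{48}{176}{497}$ lies in $\Gamma(16)$ and has $\kappa(V)=-1$. Fix a word
\[
U=R\,u_1V\,u_2V\cdots u_{48}V
\]
whose prefixes ending in $u_1,\dots,u_{48}$ represent all $48$ elements of $\SL(2,\ZZ/4\ZZ)$. For any word $\gamma$, one of these prefixes $U'$ has $\gamma U'\in\Gamma(4)$. Then $\gamma U'$ or $\gamma U'V$ lies in $\Delta$.

\begin{definition}
A word is \emph{$D$-tame} if every $D$ consecutive letters of it contain $U$ as a subword.
\end{definition}

\begin{lemma}\label{lem:tame}
A $D$-tame element of $\Delta$ lies in $\Delta_B$ whenever $B\ge2^D$.
\end{lemma}
\begin{proof}
By the property of $U$, successive prefixes lying in $\Delta$ differ by at most $D$ letters. Their quotients lie in $\Delta$, since $\kappa$ is multiplicative, and have entries at most $2^D$.
\end{proof}

The value of $D$ will be chosen in Section~\ref{sec:cover}, and we put $B=2^{D+|V|+3}$. Fix a row $\ell=(1,e)$ with $e\in\{0,1\}$, and a primitive column $v$ with positive entries $v_1,v_2$. We use two kinds of residue sets.
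\begin{itemize}
\item $F_d\subseteq(\ZZ/d\ZZ)^\times$ is the set of classes of those $b\le d$ with $(d,b)\in\ell\Delta_B$.
\item For $a,c>0$, put $g(a,c)=1$ if $\col ac=L^i\gamma v$ for some $i\ge0$ and some $D$-tame $\gamma\in\Gamma_1(4)^{\ge0}$ beginning with $R$. Otherwise put $g(a,c)=0$. This depends only on $a$ modulo $c$. Let $T_c\subseteq(\ZZ/c\ZZ)^\times$ be the set of classes with $g(a,c)=1$.
\end{itemize}
The definition of $g$ places no condition on $\kappa(\gamma)$. That condition is supplied by reciprocity.

\begin{lemma}\label{lem:rep}
Suppose $v_2$ is odd, and put $\sigma=\kron{v_1}{v_2}$. Let $n,d,c$ be pairwise coprime positive integers with $d\equiv1$ and $n\equiv\ell v\pmod 4$, and with $n\ge5dc$. If
\[
n\bar c\in F_d,\qquad n\bar d\in T_c,\qquad \kron nd\kron nc=\sigma,
\]
then $n\in\ell\Delta_Bv$.
\end{lemma}
\begin{proof}
Take $\gamma_1\in\Delta_B$ with $\ell\gamma_1=(d,b)$, where $b\le d$ and $bc\equiv n\pmod d$. The mirror of the transpose of $\gamma_1$ sends $\col e1$ to $\col bd$, so $\kron bd=1$ by \eqref{eq:kron}.

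Take $\gamma$ as in the definition of $g$, with $\gamma v=\col{a_0}c$ and $da_0\equiv n\pmod c$. Then $c$ is odd, $a_0<c$, and
\[
\kron{a_0}c=\kron nc\kron dc=\kron nc\kron cd=\kron nc\kron nd=\sigma .
\]
Hence $\kappa(\gamma)=1$. For some $0\le i\le3$ the word $\gamma_2=L^i\gamma$ lies in $\Delta$, and so in $\Delta_B$ by Lemma~\ref{lem:tame}. Writing $\gamma_2v=\col ac$, we have
\[
\ell\gamma_1L^{4t}\gamma_2v=da+bc+4tdc .
\]
The number $da+bc$ is at most $5dc$ and is congruent to $n$ modulo $4$, $d$ and $c$. So some $t\ge0$ gives the value $n$.
\end{proof}

\section{Counting tame words}\label{sec:many}

For even $W$, a \emph{block of length $W$} is a word $\xi=R^{a_1}L^{a_2}\cdots R^{a_{W-1}}L^{a_W}$ with all $a_i\ge1$. Its second column is the fraction $[0;a_1,\dots,a_W]$, whose denominator we call $q(\xi)$. Let $\mu_W(\xi)$ be the measure of the set of reals in $(0,1)$ whose partial quotients begin with $a_1,\dots,a_W$. This is a probability measure on blocks, and the standard continuant estimates read
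\begin{equation}\label{eq:cont}
\tfrac12q(\xi)^{-2}\le\mu_W(\xi)\le q(\xi)^{-2},\qquad
1\le\frac{q(\xi\xi')}{q(\xi)q(\xi')}\le2,\qquad q(\xi)\ge2^{W/2}.
\end{equation}

\subsection{Equidistribution}
Let $\pi$ be the action by right translation on the functions of mean zero on $\SL(2,\ZZ/m\ZZ)$. Selberg's theorem gives property $(\tau)$ \cite[Chapter 4]{Lu}: there is an absolute $c_0>0$ such that $\pi(L)$ or $\pi(R)$ moves any unit vector by at least $c_0$. The following consequence is proved by the usual transfer operator argument.

\begin{lemma}\label{lem:gap}
There is $c_1>0$ such that $\|\sum_\xi\mu_W(\xi)\pi(\xi)\|\ll e^{-c_1W}$, uniformly in $m$.
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$ consider the probability density $h_\theta(t)=(1+\theta)(1+\theta t)^{-2}$ on $[0,1]$. It satisfies $\frac12\le h_\theta\le2$ and $|\partial_\theta h_\theta|\le4$. If $t$ has this density and first partial quotient $a$, then its tail has density $h_{1/(a+\theta)}$.

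Let $p_\xi(\theta)$ be the probability that $t$ begins with the block $\xi$, and let $\theta_\xi$ be the parameter of the tail. If $\xi$ has length $2i$, then $\theta\mapsto\theta_\xi$ contracts by a factor $4^{-i}$. Put $A_n(\theta)=\sum p_\xi(\theta)\pi(\xi)$, summed over blocks of length $2n$. Let $s_n\le1$ be its supremum norm and $l_n\le4$ its Lipschitz constant. Summing over blocks of length $2i$, we have
\[
A_{n+i}(\theta)=\sum_\xi p_\xi(\theta)\pi(\xi)A_n(\theta_\xi),
\]
so $l_{n+i}\le4s_n+4^{-i}l_n$.

Write $\xi=\xi_0\xi'$ with $\xi_0$ of length $2$. Up to an error $4^{1-i}$, the number $\theta_\xi$ depends only on $\xi'$. For fixed $\xi'$, each of $\xi_0=RL,\,RL^2,\,R^2L$ carries a proportion of the weight that is bounded below. The quotients $L$ and $L^{-1}RL$ of these words generate $\SL(2,\ZZ)$. Property $(\tau)$ therefore gives $s_{n+i}\le(1-c)s_n+4^{1-i}l_n$ with an absolute $c>0$.

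For a large fixed $i$, it follows that $s_n+\frac c8l_n$ shrinks by a factor $1-\frac c2$ when $n$ increases by $i$. Now take $\theta=0$.
\end{proof}

\subsection{Rough denominators}

\begin{lemma}\label{lem:supply}
There is an absolute constant $\beta\le1/10$, the reciprocal of a positive integer, with the following property. Let $\eps>0$, let $D$ be large in terms of $\eps$, and let $Q$ be large in terms of $v$ and $\eps$.
\begin{enumerate}
\item[(a)] If $m\le Q^\beta$ is odd and $\gcd(b,m)=1$, then $\sum|T_c|c^{-2}\ge Q^{-\eps}/m$. Here the sum is over the $Q^\beta$-rough $c\le Q$ with $c\equiv b\pmod m$.
\item[(b)] Every class modulo $16$ that is congruent to $v$ modulo $4$ contains at least $Q^{2-\eps}$ vectors $\col ac\in\Delta_Bv$ with $a<c\le Q$ and with $c$ being $Q^\beta$-rough.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{A random tame word.} Let $W$ be large in terms of $\eps$. Call a block of length $W$ \emph{good} if it contains $U$ and has $q(\xi)\le e^{C_0W}$, where $C_0$ is a large absolute constant.

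All conditional densities $h_\theta$ lie in $[\frac12,2]$. Hence the $\mu_W$-probability of avoiding $U$ is exponentially small in $W$, and the mean of $q(\xi)^{1/2}\le\prod(a_i+1)^{1/2}$ is $e^{O(W)}$. So blocks are good with probability $1-O(e^{-cW})$. Lemma~\ref{lem:gap} then holds, with a smaller absolute $c_1$, for $\mu_W$ conditioned on good blocks.

Let $\gamma=\xi_1\cdots\xi_k$ be a product of independent blocks with this conditioned law, where
\[
\lfloor(\log Q)/(2C_0W)\rfloor\le k\le3(\log Q)/W .
\]
Then $\gamma$ begins with $R$, and it is $D$-tame if $D$ is large in terms of $W$. By \eqref{eq:cont}, each value of $\gamma$ has probability at most $8^kq(\gamma)^{-2}\le Q^{\eps/4}q(\gamma)^{-2}$. The probability that $\gamma$ lies in a given subset of $\SL(2,\ZZ/t\ZZ)$ differs from the density of that subset by $O_W(t^{3/2}Q^{-c_2})$, with $c_2>0$ absolute.

\textbf{Sieving.} Fix a class $\gamma_0$ modulo $16$ with $\gamma_0\equiv I\pmod4$. Let $c$ and $c'$ be the second entries of $\gamma v$ and $\gamma Vv$. For uniformly distributed residues, the conditions $\gamma\equiv\gamma_0\pmod{16}$ and $c\equiv b\pmod m$ have probability $\gg1/m$. Given these, the events $p\mid cc'$ for odd primes $p$ are independent, with probabilities $\rho(p)\le2/(p+1)$.

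The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides lower bound weights for sifting by the odd primes up to $z$. They are bounded by $1$, are supported on integers up to $z^{O(1)}$, and have main term at least $\frac12\prod_{2<p\le z}(1-\rho(p))$. Take $z=Q^\beta$, with $\beta$ small in terms of $c_2$. Then the total remainder is negligible. So, with probability $\gg m^{-1}(\log Q)^{-2}$, both congruences hold and $cc'$ is $Q^\beta$-rough.

\textbf{Part (a).} Take $\gamma_0=I$ and $k$ as small as permitted. Then $c\le Q$, $c\ll_vq(\gamma)$ and $g(\gamma v)=1$. Distinct words give distinct vectors, and (a) follows from the bound on the probability of a single word.

\textbf{Part (b).} Take $m=1$. The matrices $\gamma_0=I+4E$ with $E$ traceless move $v$ to any of the stated classes. Let $\Lambda$ be the mean of $\log q(\xi_1)$, and take $k=\lfloor(\log Q)/(\Lambda+3)\rfloor$. By Hoeffding's inequality, $|\sum\log q(\xi_i)-k\Lambda|\le k$ outside an event whose probability is exponentially small in $k$.

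Off that event, $q(\gamma)\ge Q^{1-\eps/4}$ and $c,c'\le Q$. This leaves $\gg Q^{2-3\eps/4}(\log Q)^{-2}$ words $\gamma$. For each of them, one of $\gamma$ and $\gamma V$ lies in $\Delta_B$, by Lemma~\ref{lem:tame}.
\end{proof}

\subsection{Smooth moduli}
We will need $F_d$ to be large for $d$ in a prescribed set. The parabolic element $L^4$ makes this possible.

\begin{lemma}\label{lem:rows}
Let $\eps\le\beta/10$, let $D$ be as in Lemma~\ref{lem:supply}, and let $X$ be large. Let $\cS$ be a set of at least $X^{1-\eps}$ integers $d\le X$, each congruent to $1$ modulo $4$ and with all prime factors at most $X^\eps$. Then $\sum_{d\in\cS}|F_d|\ge X^{2-7\eps}$.
\end{lemma}
\begin{proof}
Put $Q=X^{1-4\eps}$. Keeping a fifth of $\cS$, we may assume that its elements exceed $Q$ and lie in one class $d^*$ modulo $16$.

Apply Lemma~\ref{lem:supply}(b) to the vector $L^4R^4\ell^{\mathsf T}$, and transpose. This gives $Q^{2-\eps}$ rows $(d_0,b)\in\ell\Delta_B$ with $d_0<b\le Q$ and $d_0\equiv d^*\pmod{16}$, where $b=r$ or $b=4r$ for an odd $Q^\beta$-rough $r$. If $d\in\cS$ and $d\equiv d_0\pmod r$, then $d\equiv d_0\pmod{4b}$. So $(d,b)=(d_0,b)(L^{4t})^{\mathsf T}$ for some $t\ge0$, and $b\in F_d$.

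Every odd $Q^\beta$-rough $r\le Q$ is coprime to the elements of $\cS$ and has $\varphi(r)\gg r$. Its non-principal characters have conductor above $Q^\beta$. Summing over such $r$, and applying \eqref{eq:LS} to dyadic ranges of conductors, we get
\[
\sum_r\sum_{u\in(\ZZ/r\ZZ)^\times}\Big(\#\{d\in\cS:d\equiv u\ (r)\}-\frac{|\cS|}{\varphi(r)}\Big)^2\ll(\log X)(Q+XQ^{-\beta})|\cS| .
\]
Hence at most $O(Q^2X^{-3\eps}\log X)$ of the classes $u$ modulo $r$ contain fewer than $|\cS|/2Q$ elements of $\cS$. Each class arises from at most four rows. So half of our rows each give at least $|\cS|/2Q$ pairs $(d,b)$. These pairs are distinct, and there are $\gg Q^{1-\eps}|\cS|\gg X^{2-6\eps}$ of them.
\end{proof}

\section{Behaviour of tame fractions under multiplication}\label{sec:twist}

Let $\xi_1,\dots,\xi_k$ be independent blocks with law $\mu_W$. Let $\zeta$ be a further independent block with law $\mu_r$, where $0\le r<W$ is even and $\zeta=I$ if $r=0$. Write $\EE_{k,r}$ for the expectation, and put $\col ac=\xi_1\cdots\xi_k\zeta\col01$.

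\begin{proposition}\label{prop:twist}
For every $\rho>0$ and every sufficiently large even $W$, there is $D_0$ such that the following holds for all $D\ge D_0$ and all $v$. Let $d,d'$ be odd positive integers with $\sum_{t\mid d}1/t\le2$ and $\sum_{t\mid d'}1/t\le2$. Let $m=\operatorname{lcm}(d,d')$, and let $\chi$ be a non-principal character modulo $m$. Then
\[
\EE_{k,r}\,\chi(c)\,g(da,c)\,g(d'a,c)\ll_{v,\rho}m^{3/2}\rho^k .
\]
\end{proposition}

The partial products of the blocks perform a random walk modulo $4m$. At most steps the two factors $g$ impose almost no condition, and at each such step the spectral gap gives a saving.

\begin{proof}
Let $\delta>0$ be small in terms of $\rho$, and let $\cQ\subseteq\RR^2$ be the closed positive quadrant.

\textbf{Markers.} Let $\gamma\in\SL(2,\ZZ)$, put $M=\sm d001\gamma$, and let $\xi$ be a block. A \emph{marker} for $(M,\xi)$ is a matrix $h\in\SL(2,\ZZ)$ with
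\[
M\cQ\supseteq h\cQ\supseteq hU\cQ\supseteq M\xi\cQ .
\]
In terms of $K=h^{-1}M$, this asks for $K\in\SL(2,\ZZ)M$ such that $K^{-1}$ and $U^{-1}K\xi$ are nonnegative.

The coset $\SL(2,\ZZ)M$ is determined by the row lattice of $M$. That lattice is determined by the point of $\mathbb P^1(\ZZ/d\ZZ)$ given by the bottom row of $\gamma$. For each point and block that admit a marker, we fix one choice of $K$.

\textbf{Markers usually exist.} Let the point be uniformly distributed. If $u$ is primitive, then $tu$ lies in the row lattice with probability at most $\gcd(t,d)/d$. So the lattice has a nonzero vector of length below $\lambda\sqrt d$ with probability
\[
\ll\lambda^2\sum_{t\ge1}\frac{\gcd(t,d)}{t^2}\ll\lambda^2\sum_{t\mid d}\frac1t\ll\lambda^2 .
\]
By Mahler's criterion there is a compact set $\Omega\subseteq\SL(2,\RR)$, depending only on $\delta$, such that $d^{-1/2}M\in\SL(2,\ZZ)\Omega$ with probability at least $1-\delta^2/6$.

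Let $M_0\in\Omega$. For almost every $\alpha\in(0,1)$, the expansion in $L$ and $R$ of the direction of $M_0\col\alpha1$ contains $U$ infinitely often. So there is $h\in\SL(2,\ZZ)$ such that $h\cQ\setminus\{0\}$ is interior to $M_0\cQ$ and $M_0\col\alpha1$ is interior to $hU\cQ$.

For $\lambda>0$, consider the pairs $(M_0,\alpha)$ for which a single $h$ works on all of $[\alpha-\lambda,\alpha+\lambda]$. They form an open set. The measure of its fibre over $M_0$ is lower semicontinuous in $M_0$, and increases to $1$ as $\lambda\to0$. By Dini's argument the convergence is uniform on $\Omega$. The cones $\xi\cQ$ shrink uniformly as $W\to\infty$. Hence for large $W$, independently of $d$, a marker exists with probability at least $1-\delta^2/3$.

\textbf{Safe steps.} Let $G=\SL(2,\ZZ/4m\ZZ)$. Choose $A$ so that a block has entries at most $A$ with probability at least $1-\delta^2/3$. We make three definitions, for $\omega\in G$ and a block $\xi$.
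\begin{itemize}
\item $(\omega,\xi)$ is \emph{marked} if $\xi$ has entries at most $A$ and markers exist for both $d$ and $d'$.
\item $\omega$ is \emph{regular} if $(\omega,\xi)$ is marked with probability at least $1-\delta$.
\item $(\omega,\xi)$ is \emph{safe} if it is marked and $\omega$ is regular.
\end{itemize}
For uniform $\omega$, the pair is unmarked with probability at most $\delta^2$. It is therefore unsafe with probability at most $2\delta$.

On $L^2(G)$, with the uniform probability measure, define
\[
\mathsf Tf(\omega)=\EE f(\omega\xi),\qquad \mathsf Sf(\omega)=\EE\,1_{\rm safe}(\omega,\xi)f(\omega\xi).
\]
By Lemma~\ref{lem:gap}, we may assume that $\mathsf T$ has norm at most $\delta$ on functions of mean zero. The function $\mathsf Sf$ vanishes at irregular points. At regular points, Cauchy--Schwarz gives $|\mathsf Tf-\mathsf Sf|^2\le\delta\,\mathsf T|f|^2$. It also bounds the mean of $(\mathsf T-\mathsf S)f$ by $\sqrt{2\delta}\|f\|$. Therefore
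\begin{equation}\label{eq:ops}
\|\mathsf Sf\|\le2\sqrt\delta\,\|f\|\quad\text{if $f$ has mean zero},\qquad\quad\|\mathsf T(\mathsf T-\mathsf S)\|\le3\sqrt\delta .
\end{equation}

Let $\omega_i$ be the image of $\xi_1\cdots\xi_i$ in $G$. Let $\Sigma$ be the set of $i\in[1,k-1]$ for which $(\omega_{i-1},\xi_i)$ is safe. By \eqref{eq:ops}, a given set of $n$ indices, no two consecutive, avoids $\Sigma$ with probability at most $|G|^{1/2}(3\sqrt\delta)^{n-1}$. So $\Sigma$ omits at least $k/6$ indices with probability at most
\begin{equation}\label{eq:rare}
2^k|G|^{1/2}(3\sqrt\delta)^{k/12-1}.
\end{equation}
From now on we fix a value of $\Sigma$ omitting fewer than $k/6$ indices. Put $\tau=w(v)$. We may assume that $k$ is large in terms of $|\tau|$. Let $i_*$ be the element of $\Sigma$ with exactly $|\tau|$ larger elements in $\Sigma$.

\textbf{Factoring $g$.} Put $u=\col{da}c$. For $i\in\Sigma$, let $h_i$ and $K_i$ be the chosen marker data for $M=\sm d001\xi_1\cdots\xi_{i-1}$ and $\xi=\xi_i$. The cones $h_i\cQ\supseteq h_iU\cQ$ are nested inside $\cQ$, and contain $u$ in their interiors.

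Suppose $u$ is primitive. Then the words $h_iU$ are prefixes of $w(u)$, and they mark disjoint occurrences of $U$. At least $|\tau|$ letters follow the occurrence with index $i_*$. We have $g(u)=1$ exactly when three conditions hold:
\begin{itemize}
\item $w(u)$ ends in $\tau$;
\item $w(u)\tau^{-1}\in\Gamma_1(4)$;
\item $w(u)\tau^{-1}$ is $D$-tame after its initial letters $L$ are removed.
\end{itemize}
A subword avoiding $U$ cannot contain a marked occurrence. So tameness can be tested separately on the following pieces.
\begin{enumerate}
\item The word $h_iU$ for the least $i\in\Sigma$, with its initial letters $L$ removed. This is a function of $\xi_1,\dots,\xi_i$.
\item The words $h_i^{-1}h_jU=K_i\xi_i\cdots\xi_{j-1}K_j^{-1}U$, for successive elements $i<j\le i_*$ of $\Sigma$. Each is a function of $\omega_{i-1},\xi_i,\dots,\xi_j$.
\item The word $w(u')\tau^{-1}$, where $u'=h_{i_*}^{-1}u=K_{i_*}\xi_{i_*}\cdots\xi_k\zeta\col01$.
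\end{enumerate}
The remaining conditions, including primitivity, depend only on $u'$ and on $h_{i_*}\equiv\sm d001\omega_{i_*-1}K_{i_*}^{-1}\pmod4$.

We claim that the test in (2) is passed automatically when $j=i+1$. Let $w$ be the word in question. Then
\[
\xi_i\xi_{i+1}=K_i^{-1}\cdot w\cdot U^{-1}K_{i+1}\xi_{i+1}.
\]
The outer factors are nonnegative, with determinants $1/d$ and $d$. Comparing the products of the diagonal entries gives $w_{11}w_{22}\le4A^4$. All entries of $w$ are positive and $\det w=1$, so all entries are at most $4A^4$. Thus $|w|<D_0$ for some $D_0$ depending only on $A$, which proves the claim. The same analysis applies to $d'$.

\textbf{Conclusion.} Call $i<i_*$ \emph{free} if $i-1,i,i+1\in\Sigma$. There are at least $k/2-|\tau|-4$ free indices. Multiply $\chi(c)g(da,c)g(d'a,c)$ by the indicator of our value of $\Sigma$. By the previous step, the result is a product of
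\begin{itemize}
\item a factor $1_{\rm safe}(\omega_{i-1},\xi_i)$ for each free $i$, and
\item one factor of modulus at most $1$ for each maximal run of other indices, depending only on the blocks in the run and on the state $\omega$ at its start.
\end{itemize}
The last run includes $\zeta$ and the factor $\chi(c)$.

Let $\mathcal H$ be the space of $f\in L^2(G)$ such that $f\big(\sm{\bar t}00t\omega\big)=\chi(t)f(\omega)$ for all units $t\equiv1\pmod4$. Its elements have mean zero, since $\chi$ is non-principal. These diagonal matrices change neither $\omega$ modulo $4$ nor its projective bottom row. So averaging over the last run produces an element of $\mathcal H$ of norm at most $1$.

Working backwards, each intermediate run acts as a contraction preserving $\mathcal H$. Each free index acts as $\mathsf S$, which also preserves $\mathcal H$. The first run is handled by the inequality $\sup|f|\le|G|^{1/2}\|f\|$. By \eqref{eq:ops}, our value of $\Sigma$ contributes at most $|G|^{1/2}(2\sqrt\delta)^{k/2-|\tau|-4}$.

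Now sum over the at most $2^k$ values of $\Sigma$, and add \eqref{eq:rare}. Since $|G|\le(4m)^3$, the proposition follows when $2(3\sqrt\delta)^{1/12}\le\min(\rho,1)$.
\end{proof}

\section{Covering most residues}\label{sec:cover}

We now fix the constants, in the following order. Put $\nu=\beta/30$, and take an integer $J\ge100/(\beta\nu)$. Let $W$ be a multiple of $2J$ that is large enough for Proposition~\ref{prop:twist} with $\rho=e^{-J}$. Put
\[
j=\frac{25W}{\beta J},\qquad\eps=\frac{\nu}{100(j+16)},
\]
so that $j$ is an integer and $\beta j\ge50$. Finally, take $D$ large enough for Lemma~\ref{lem:supply} and Proposition~\ref{prop:twist}. None of these constants depends on $v$, and hence neither does $B$. Until Section~\ref{sec:deduce}, we assume that $v_2$ is odd.

An \emph{$X$-family} is a set $\cS$ as in Lemma~\ref{lem:rows} whose elements also satisfy $\sum_{t\mid d}1/t\le2$.

\begin{proposition}\label{prop:cover}
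Let $X$ be large. Let $\cS_1,\cS_2$ be $X$-families such that each element of $\cS_1$ is coprime to each element of $\cS_2$. Let $M$ be a common multiple of all these elements, and let $n_0$ be coprime to $M$. Then there exist
\begin{itemize}
\item a number $P\in[X^{\beta j},X^j]$,
\item a set $\cC$ of at least $PX^{-\nu/50}$ integers $c\le P$, which are $X^{\beta j}$-rough and satisfy $c\equiv v_2\pmod 4$, and
\item for each $c\in\cC$, a set $\cO_c$ of at most $PX^{-\nu/5}$ residues modulo $c$,
\end{itemize}
with the following property. If $c\in\cC$ and $r$ is a unit modulo $c$ outside $\cO_c$, then each $\cS_i$ contains some $d$ with $n_0\bar c\in F_d$ and $r\bar d\in T_c$.
\end{proposition}

\begin{proof}
Put $f_d(c)=1$ if $\gcd(c,d)=1$ and $n_0\bar c\in F_d$, and $f_d(c)=0$ otherwise. Let $Z_i(c)=\sum_{d\in\cS_i}f_d(c)$. In this proof, rough means $X^{\beta j}$-rough. A rough $c$ is coprime to every $d$ in the two families.

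\textbf{Choosing the moduli.} Apply Lemma~\ref{lem:supply}(a) with $Q=X^j$ and $m=d_1d_2$, and then Lemma~\ref{lem:rows}. This gives
\[
\sum_{c\le X^j\text{ rough}}\frac{|T_c|Z_1(c)Z_2(c)}{c^2}\ge X^{-j\eps}\sum_{d_1\in\cS_1}\sum_{d_2\in\cS_2}\frac{|F_{d_1}||F_{d_2}|}{d_1d_2}\ge X^{2-(j+14)\eps}.
\]
Any $c$ that contributes exceeds $1$ and is congruent to $v_2$ modulo $4$, so it exceeds $X^{\beta j}$. Pass to a dyadic range $(P/2,P]$, and use the trivial bound $|T_c|Z_1Z_2\le PX^2$. We find at least $PX^{-\nu/100}$ rough $c\le P$ with $|T_c|Z_1(c)Z_2(c)\ge PX^{2-\nu/100}$. For these $c$,
\begin{equation}\label{eq:mean}
m_i(c):=\frac{|T_c|Z_i(c)}{\varphi(c)}\ge X^{1-\nu/100}\qquad(i=1,2).
\end{equation}

Fix $i$, and let $d$ run over $\cS_i$. The function $\Phi_c(r)=\sum_df_d(c)g(r\bar d,c)$ has mean $m_i(c)$ on the units modulo $c$. We must bound the number of its zeros.

Expand $f_d=\sum_\chi\hat f_d(\chi)\chi$ in characters modulo $d$. Then $\sum|\hat f_d(\chi)|^2\le1$, so $\sum|\hat f_d(\chi)|\le\sqrt d$. Write $f_d=f_d^\sharp+f_d^\flat$, where $f_d^\sharp$ collects the characters of conductor at most $X^\nu$. Both parts are real.

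By M\"obius inversion, the part of $f_d$ with a given conductor is a signed sum of averages of $f_d$ over residue classes, with at most one term for each divisor of $d$. The divisor bound gives $|f_d^\sharp|,|f_d^\flat|\le X^{o(1)}$.

For rough $c$, Parseval's identity for the characters $\psi$ modulo $c$ gives
\begin{equation}\label{eq:var}
\sum_r(\Phi_c(r)-m_i(c))^2\le2|T_c|\max_{\psi\ne1}\Big|\sum_df_d^\sharp(c)\psi(d)\Big|^2+2\mathcal V(c),
\end{equation}
where
\[
\mathcal V(c)=\sum_{\substack{0<a<c\\ \gcd(a,c)=1}}\Big(\sum_df_d^\flat(c)g(da,c)\Big)^2 .
\]
Here we also used the identity $\sum_rg(r\bar d,c)g(r\bar d',c)=\sum_ag(d'a,c)g(da,c)$. The definition of $\mathcal V(c)$ makes sense for all $c$.

\textbf{Small conductors.} For a primitive $\chi$ of conductor at most $X^\nu$, put $B_\chi(\psi)=\sum_d\hat f_d(\chi)\psi(d)$, summed over the $d$ divisible by that conductor. Apply \eqref{eq:LS} to $B_\chi(\psi)^{2j}$. It shows that at most $X^{12j\nu+o(1)}$ primitive $\psi$ of conductor at most $X^j$ have $|B_\chi(\psi)|>X^{1-3\nu}$. There are at most $X^{2\nu}$ choices of $\chi$, and so at most $X^{14j\nu}$ such $\psi$ in all.

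A non-principal character to an odd rough modulus has conductor above $X^{\beta j}$. So we may discard at most $PX^{14j\nu-\beta j}\le P/X$ of our moduli, after which the maximum in \eqref{eq:var} is at most $X^{2-2\nu}$.

\textbf{Large conductors.} We claim that
\begin{equation}\label{eq:flat}
\sum_{c\le P}\mathcal V(c)\le P^2X^{2-\nu/2+o(1)} .
\end{equation}
Expand each $a/c$ with an even number $kW+r$ of partial quotients, where $0\le r<W$. The denominator is at least the product of the partial quotients. So the number of fractions with fewer than $\frac15\log P+W$ partial quotients is
\[
\ll P^{3/2}\Big(\sum_{t\ge1}t^{-3/2}\Big)^{(\log P)/5}\ll P^{7/4}.
\]
These contribute at most $P^{7/4}X^{2+o(1)}$, which is acceptable.

For the other fractions $k\ge(\log P)/5W$, so $\rho^k\le X^{-5}$. By \eqref{eq:cont}, we also have $2^k\le P^{2/W}\le X^{\nu/2}$, and $a/c$ has probability at least $2^{-k-1}P^{-2}$ in the model of Section~\ref{sec:twist}. There are $O(\log P)$ pairs $(k,r)$. By positivity, it suffices to show for each of them that
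\[
\EE_{k,r}\Big(\sum_df_d^\flat(c)g(da,c)\Big)^2\le X^{2-\nu+o(1)} .
\]

Expand the square. At most $X^{2-\nu}$ pairs have $\gcd(d,d')>X^\nu$, and each contributes at most $X^{o(1)}$. For the other pairs, a character occurring in $f_d^\flat$ and one occurring in $f_{d'}^\flat$ have a non-principal product. Otherwise they would have a common conductor, which would exceed $X^\nu$ and divide $\gcd(d,d')$. By Proposition~\ref{prop:twist}, each such pair contributes $O(X\cdot X^3\cdot X^{-5})$. This proves \eqref{eq:flat}.

\textbf{Conclusion.} Discard also the moduli with $\mathcal V(c)>PX^{2-\nu/4}$. By \eqref{eq:flat} there are at most $PX^{-\nu/4+o(1)}$ of them. After doing this for $i=1,2$, at least $PX^{-\nu/50}$ moduli remain, and they form $\cC$. For $c\in\cC$, \eqref{eq:mean} and \eqref{eq:var} show that $\Phi_c$ has at most $4PX^{-\nu/4+\nu/50}$ zeros. Let $\cO_c$ be the union of the zero sets for the two families.
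\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\sigma=\kron{v_1}{v_2}$, $\eta_0=\eps/5$ and $Y=\exp(j(\log N)^{\eta_0/2})$. Call $n\le N$ a \emph{pseudosquare} if $\kron nq\ne-1$ for all positive $q\le Y$ with $q\equiv1\pmod4$. Throughout this section $N$ is large.

\subsection{The larger sieve}

\begin{proposition}\label{prop:key}
Consider the positive $n\le N$ with $n\equiv\ell v\pmod4$ that satisfy one of the following:
\begin{enumerate}
\item[(i)] $n$ is not a pseudosquare;
\item[(ii)] $\sigma=1$ and $n$ is a square;
\item[(iii)] $\sigma=1$ and $v_2\equiv1\pmod4$.
\end{enumerate}
All but $\exp((\log N)^{1-\eta_0/2})$ of them lie in $\ell\Delta_Bv$.
\end{proposition}

\begin{proof}
\textbf{Attaching two families to $n$.} If $n$ is a pseudosquare, put $X=Y^{1/j}$ and $q=1$. Otherwise put $X=\exp((\log N)^{\eta_0})$, and let $q\equiv1\pmod4$ be least with $\kron nq=-1$. By minimality, $q$ is then a prime or a product of two distinct primes. In both cases $q\le X^{\eta_0}$.

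Let $z=100\log N$. Consider the primes $p\equiv1\pmod4$ in $(z,2z]$ that do not divide $nq$. At least $z/(10\log z)$ of them share one value of $\kron np$. From these choose two disjoint sets $\mathcal P_1,\mathcal P_2$, each of size $\lceil(\log N)^{1-\eta_0}\rceil$.

Let $k$ be the largest even integer with $(2z)^k\le X^{1-\eta_0}$, so that $k\le(\log N)^{\eta_0}$. Let $\cS_1$ consist of the products of $k$ distinct primes from $\mathcal P_1$. Let $\cS_2$ consist of $q$ times such products from $\mathcal P_2$. Then
\[
|\cS_i|\ge(|\mathcal P_i|/k)^k\ge(\log N)^{(1-2\eta_0)k}\ge X^{1-\eps},
\]
and their elements satisfy $\sum_{t\mid d}1/t\le\frac43\cdot\frac87(1+1/z)^k\le2$. So these are mutually coprime $X$-families. Moreover, $\kron nd=1$ on $\cS_1$ and $\kron nd=\kron nq$ on $\cS_2$.

Let $M$ be $q$ times the product of the primes in $\mathcal P_1\cup\mathcal P_2$. The data $(q,\mathcal P_1,\mathcal P_2,n\bmod M)$ take at most $\exp(O((\log N)^{1-\eta_0}\log\log N))$ values. Fix one value, and let $E$ be the set of $n\ge5X^{j+1}$ as in the proposition that have these data and are not in $\ell\Delta_Bv$. It suffices to prove that $|E|\le X^j$.

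\textbf{The set $E$ occupies few classes.} Apply Proposition~\ref{prop:cover} with $n_0\equiv n\pmod M$. Let $n\in E$, and let $c\in\cC$ be coprime to $n$.

We claim that $\kron nd\kron nc=\sigma$ on one of the two families. In case (i) this holds because both signs of $\kron nd$ are available. For a pseudosquare satisfying (ii) or (iii), we have $\sigma=1$ and $\kron nc=1$; in case (iii) this uses $c\le Y$ and $c\equiv1\pmod4$. So $\cS_1$ works. Since $n$ is not represented, Lemma~\ref{lem:rep} forces $n\bmod c\in\cO_c$.

\textbf{Counting coincidences.} We use Gallagher's argument. Each $n$ is coprime to all but $2PX^{-\beta j}\log N\le|\cC|/2$ elements of $\cC$. By Cauchy--Schwarz, the number of triples $(n,n',c)\in E^2\times\cC$ with $n\equiv n'\pmod c$ is at least
\[
\frac{(|\cC||E|/2)^2}{|\cC|PX^{-\nu/5}}\ge|E|^2X^{\nu/6}.
\]
On the other hand, each $c\in\cC$ has at most $1/\beta$ prime factors, counted with multiplicity. So a nonzero $n-n'$ has at most $(2\log N)^{1/\beta}=X^{o(1)}$ divisors in $\cC$. The number of triples is thus at most $P|E|+X^{o(1)}|E|^2$, and $|E|\le P\le X^j$.
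\end{proof}

\subsection{Pseudosquares}

\begin{lemma}\label{lem:pseudo}
\leavevmode
\begin{enumerate}
\item[(a)] The pseudosquares have at most $\exp((\log N)^{1-\eta_0/3})$ distinct squarefree parts.
\item[(b)] Under the hypothesis of Theorem~\ref{thm:main}(d), every pseudosquare is a square.
\item[(c)] There is an absolute $\eta_1>0$ such that at most $N^{1/2-\eta_1}$ non-square pseudosquares $n\equiv\ell v\pmod4$ lie outside $\ell\Delta_Bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=st^2$ be a pseudosquare with $s>1$ squarefree. Let $\psi_s$ be the quadratic character of $\mathbb Q(\sqrt s)$, whose conductor is at most $4N$. Let $\Pi$ be the number of primes $p\equiv1\pmod4$ up to $Y$. All but $2\log N$ of these primes have $\psi_s(p)=1$, so summing over them gives
\begin{equation}\label{eq:bias}
\sum_p\psi_s(p)\ge\Pi/2 .
\end{equation}

\textbf{Part (a).} This is Linnik's argument. Apply \eqref{eq:LS} to the $k$th power of this sum, where $k=\lceil2\log(4N)/\log Y\rceil$. The number of possible $s$ is at most
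\[
\frac{2Y^kk!\,\Pi^k}{(\Pi/2)^{2k}}=\exp(O(k\log\log N)).
\]

\textbf{Part (b).} We may assume $\delta\le1/2$. Both $\psi_s$ and $\psi_s\kron{-4}{\cdot}$ are non-principal. By the explicit formula, their sums over the primes up to $Y$ are $O(Y^{1-\delta}\log^2N)$. This contradicts \eqref{eq:bias}.

\textbf{Part (c).} We use Linnik's theorem in the following form \cite[Corollary 18.8]{IK}. There is an absolute $C$ such that, for $P\ge m^C$, each reduced class modulo $m$ contains $\gg P/(m^{3/2}\log P)$ primes up to $P$. Put $P=N^{1/5}$ and $Q=N^\theta$, with $\theta>0$ small in terms of $C$.

Each $s>Q^\beta$ accounts for at most $\sqrt NQ^{-\beta/2}$ integers. Suppose then that $s\le Q^\beta$. By \eqref{eq:bias} we have $s\ne2$, so $s$ has an odd prime factor.

The mirror image of Lemma~\ref{lem:supply}(b) gives $Q^{2-\eps}$ vectors $\col a{c_0}\in\Delta_Bv$ with $c_0<a\le Q$ and with $a$ being $Q^\beta$-rough. The odd primes dividing $s$ do not divide $a$. So there is a reduced class modulo $8as$ on which $c\equiv c_0\pmod{4a}$ and $\kron sc=\sigma$.

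For each prime $c\in(Q,P]$ in this class, applying a power of $R^4$ shows that $\col ac\in\Delta_Bv$. Hence $\kron ac=\sigma=\kron sc$, and the congruence $st^2\equiv a\pmod c$ is soluble. If $t$ is a solution, with $st^2\ge2P$ and $st^2\equiv\ell v\pmod4$, then $st^2=\ell L^{4i}\col ac$ for some $i\ge0$.

So the unrepresented $t$ with $st^2\ge2P$ and $st^2\equiv\ell v\pmod 4$ avoid $\omega(c)$ classes modulo each prime $c\le P$, where
\[
\sum_c\frac{\omega(c)}c\gg\frac{Q^{2-\eps}}{Q^{3(1+\beta)/2}\log P}\gg Q^{1/4}.
\]
The arithmetic large sieve \cite[Theorem 7.14]{IK} bounds their number by $(\sqrt N+P^2)/\sum_c(\omega(c)/c)\ll\sqrt NQ^{-1/4}$. Now sum over $s$, using part (a).
\end{proof}

\subsection{Deduction of the theorem}\label{sec:deduce}

Recall that $\Gamma$ contains $L$ and $\Delta_B$, and that $\Delta_B$ is stable under the mirror map. So the numerators or denominators of $\Gamma\col xy$ include the set $\ell\Delta_Bv$, for each pair $(\ell,v)$ in Table~\ref{tab} with $0\le i\le3$ and $v_2$ odd. If $v=\col01$, we replace it by $\col41$.

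\begin{table}[htb]
\caption{The pairs $(\ell,v)$ used for the orbit of $\col xy$.}\label{tab}
\begin{tabular}{lccc}
\hline
Entry & $\ell$ & $(v_1,v_2)$ & $\ell v$\\
\hline
numerator, $y$ odd & $(1,0)$ & $(x+iy,\,y)$ & $x+iy$\\
numerator, $y$ even & $(1,1)$ & $(y,\,x+iy)$ & $x+(i+1)y$\\
denominator & $(1,0)$ & $(y,\,x+iy)$ & $y$\\
\hline
\end{tabular}
\end{table}

The values $\ell v$ cover all allowed classes modulo $4$.

\begin{lemma}\label{lem:sign}
If a square $n$ is allowed, then some pair in Table~\ref{tab} has $\ell v\equiv n\pmod4$ and $\sigma=1$. Under the hypothesis of Theorem~\ref{thm:main}(c), every allowed class is attained by a pair with $\sigma=1$ and $v_2\equiv1\pmod4$.
\end{lemma}
\begin{proof}
If a square is allowed, then $\col xy$ is not obstructed. In the first row, $\sigma=\kron xy$. In the other rows $\sigma=\kron y{x+iy}$, and we distinguish cases.
\begin{itemize}
\item If $y\equiv1\pmod4$, then $\sigma=\kron xy$, and we may choose $i$ with $x+iy\equiv1\pmod4$.
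\item If $y\equiv0\pmod4$, take $i=0$. Then $\sigma=\kron xy$ when $x\equiv1\pmod4$, and $\sigma=\kron xy\kron{-1}y$ when $x\equiv3\pmod4$.
\item If $y\equiv2\pmod4$, replacing $i$ by $i\pm2$ changes the sign of $\sigma$ and fixes $\ell v$ modulo $4$.
\item If $y\equiv3\pmod4$, we are in the third row, and no square is allowed.
\end{itemize}
Comparing with the definition of an obstructed vector gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta<\min(\eta_0/3,\eta_1)$. By Proposition~\ref{prop:key}(i), all but $O(\exp((\log N)^{1-\eta_0/2}))$ elements of $\cE(N)$ are pseudosquares. By Proposition~\ref{prop:key}(ii) and Lemma~\ref{lem:sign}, the same bound holds for the number of squares in $\cE(N)$.

Parts (a), (b) and (d) now follow from parts (a), (c) and (b) of Lemma~\ref{lem:pseudo}, respectively. Part (c) follows from Proposition~\ref{prop:key}(iii) and Lemma~\ref{lem:sign}.
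\end{proof}

\section{Squares in orbits of $\Psi_1$ and of subgroups}\label{sec:groups}

\begin{proof}[Proof of Proposition~\ref{prop:psi1}]
Table~\ref{tab} remains valid for $\Psi_1$, with $\Delta_B$ replaced by the monoid generated by $L^4$ and $R^4$. By Lemma~\ref{lem:sign}, we may take $\sigma=1$ and $\ell v\equiv0$ or $1\pmod4$. Dirichlet's theorem gives a prime $c=v_2+4tv_1$, and $\kron{v_1}c=1$ by \eqref{eq:kron}. The progression $\ell L^{4i}R^{4t}v=v_1+ec+4ic$, for $i\ge0$, therefore contains infinitely many squares.
\end{proof}

For groups we may also use negative powers of a parabolic element. This lets us choose the sign of a Legendre symbol.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose first that $G$ preserves the fixed line of its parabolic element. Then $\ell Gv$ is a union of at most two sets of the form $a+b\ZZ$. One of them contains a square residue modulo every integer. It then contains a square, whether or not $b=0$.

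Otherwise, that line has an infinite orbit. So $G$ contains unipotent elements $u_i=I+e_i\lambda_i$, for $i=1,2$, with distinct fixed lines and with $\ell e_1\ne0$. Here the $e_i$ are integer columns and the $\lambda_i$ are integer rows, with $\lambda_ie_i=0$.

Let $S$ be the set of primes dividing $2(\ell e_1)(\lambda_1e_2)\det(\lambda_1,\lambda_2)$. Write $\ell=\alpha\lambda_1+\alpha'\lambda_2$. Then $\alpha$ is an $S$-integer and $\alpha'$ is an $S$-unit.

\textbf{The primes in $S$.} By compactness, the closure of $Gv$ in $\prod_{p\in S}\ZZ_p^2$ contains a vector $w$ such that $\ell w$ is a square in each $\ZZ_p$. At a prime where $\ell w=0$ we have $\lambda_1w\ne0$, and a $p$-adic power of $u_1$ makes $\ell w$ a nonzero square.

Being a nonzero square is an open condition. So some $w\in Gv$ has $\ell w$ a nonzero square in $\ZZ_p$ for all $p\in S$. This property survives the application of $u_i^t$ whenever $t$ is divisible by high powers of the primes in $S$. Using such a power of $u_2$, and then of $u_1$, we arrange that $\lambda_1w\ne0$ and $\alpha'\lambda_2w<0$.

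\textbf{One further prime.} Write $\lambda_1w=b_0b$, where $b_0$ is composed of primes in $S$ and $b$ is coprime to them. Since $w$ is primitive, $b$ is also coprime to $\lambda_2w$.

Applying $u_2^t$ fixes $\lambda_2w$ and adds $t(\lambda_1e_2)(\lambda_2w)$ to $\lambda_1w$. So there is a modulus $m$, composed of primes in $S$ and primes dividing $\lambda_2w$, with the following property. For every $b'\equiv b\pmod m$, some $w'\in Gv$ has $\lambda_1w'=b_0b'$ and $\lambda_2w'=\lambda_2w$, and $\ell w'$ is still a square at the primes in $S$.

After enlarging $m$, the map $p\mapsto\kron{\alpha'\lambda_2w}p$ is a Dirichlet character modulo $m$. It is odd, because $\alpha'\lambda_2w<0$. Hence it equals $1$ on one of the two classes $\pm b$. Choose a prime $p\notin S$ in that class, and take $b'=\pm p$ accordingly.

Then $\ell w'\equiv\alpha'\lambda_2w\pmod p$, so $\ell w'$ is a square modulo $(\ell e_1)b_0p$. Therefore $\ell u_1^tw'=\ell w'\pm t(\ell e_1)b_0p$ is a perfect square for some $t\in\ZZ$.
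\end{proof}

Both this proof and that of Theorem~\ref{thm:main} rely on parabolic elements. The latter also averages over the residue of $n$ modulo $c$, so it says nothing about an individual $n$. This leaves two problems open.

\begin{question}
Are the sets $\cE(N)$ of Theorem~\ref{thm:main} bounded as $N\to\infty$? Does Theorem~\ref{thm:groups} hold for subgroups without parabolic elements whose limit set has dimension above $1/2$?
\end{question}

\end{document}
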